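# A short elementary proof that Biggs tree groups are alternating or symmetric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cashen proved that the colour involutions of a ball in a properly edge-coloured regular tree of valence at least 3 generate the alternating or symmetric group on its vertices. His proof uses the classification of finite simple groups, explicit prime number estimates and computer calculation. We give a short, self-contained proof that uses none of these. We write down a 3-cycle in the group and apply Jordan's theorem.

## 1. Introduction

Fix integers $C\ge 3$ and $R\ge 1$, and put $q=C-1$. Properly colour the edges of the $C$-regular tree with the elements of $\mathbb Z/C$, and let $V$ be the vertex set of the ball of radius $R$ about a vertex $o$. Then
$$N:=|V|=1+C(1+q+\dots+q^{R-1}).$$
Let $c_i\in\operatorname{Sym}(V)$ swap the two ends of every edge of colour $i$ in the ball. The *Biggs tree group* is $G=\langle c_i : i\in\mathbb Z/C\rangle$. Biggs used these groups to construct Cayley graphs of large girth [2, 3].

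**Theorem** (Cashen [4]). *If $C$ and $R$ are both even, then $G=\operatorname{Alt}(V)$. Otherwise $G=\operatorname{Sym}(V)$.*

**Previous work.** Exoo and Jajcay observed that $G$ is alternating or symmetric in small cases (see [4, §1]). The only proof of the theorem that I know of is Cashen's. He shows that $G$ contains an $N$-cycle and is 2-transitive. He then applies Jones's classification of primitive groups containing a cycle [7], which depends on the classification of finite simple groups. This leaves the possibility that $G$ lies in a projective semilinear group. He excludes it using:

- factorisations and a computer check for small parameters;
- the maximal element orders of projective groups;
- explicit estimates for the functions of Chebyshev and Landau;
- an induction on $C$.

Adenbaum and Wilson [1, §3] had earlier applied Jones's theorem to groups defined by arbitrary edge-coloured trees. The projective groups remain as exceptions in their result.

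**What is new.** The contribution of this note is a proof of the full theorem from first principles. A few lines establish primitivity (Lemma 1), so no separate proof of 2-transitivity is needed. One calculation, valid for all $C\ge3$ and $R\ge2$, produces an explicit 3-cycle (Lemma 3).

The idea is to place the vertices on a circle whose rotations normalise $G$, in such a way that $c_0$ consists of one transposition followed by $q$ copies of the same pattern (Lemma 2). When $c_0$ is multiplied by suitable rotated copies of itself, the repeated patterns cancel.

The circle comes from the usual walk around a plane tree. This walk and the cyclic symmetry of the colours both appear in [4, §3]. The fact that the edge transpositions of a tree multiply to a long cycle goes back to Dénes [5]. We prove everything that we use.

**Conventions.** Permutations act on the right, so products are read from left to right. The *support* of a permutation is the set of points it moves.

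We identify a vertex with the sequence of colours on the path to it from $o$. Thus $V$ is the set of words of length at most $R$ over $\mathbb Z/C$ with no two consecutive letters equal. The root $o$ is the empty word, and the *leaves* are the words of length $R$. If $v$ ends in $i$, then $c_i$ deletes that letter. Otherwise $c_i$ appends $i$ to $v$, unless $v$ is a leaf, in which case $c_i$ fixes $v$. The group $G$ is transitive because the ball is connected.

## 2. Two textbook facts

We include the standard proofs for completeness.

**Fact A.** *If the supports of permutations $g$ and $h$ meet in exactly one point, then $g^{-1}h^{-1}gh$ is a 3-cycle.*

*Proof.* Let $p$ be that point. On the support of $g$, the permutation $h$ agrees with the transposition $\tau=(p,\ ph)$. So $h^{-1}gh=\tau g\tau$, and the commutator is $(g^{-1}\tau g)\tau=(pg,\ ph)(p,\ ph)$. ∎

**Fact B** (Jordan; see [6, Theorem 3.3A]). *A primitive group $H\le\operatorname{Sym}(V)$ containing a 3-cycle contains $\operatorname{Alt}(V)$.*

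*Proof.* Choose a maximal set $S$ with $|S|\ge3$ and $\operatorname{Alt}(S)\le H$. Suppose that a 3-cycle $\tau\in H$ moves points both inside and outside $S$. Then $H$ contains a cycle $(u,v,w)$ with $u,v\in S$ and $w\notin S$. Indeed, either $\tau$ is such a cycle, or $\tau$ moves just one point $p$ of $S$ and we conjugate some $(u,v,p)\in\operatorname{Alt}(S)$ by $\tau$. But $(u,v,w)$ and $\operatorname{Alt}(S)$ generate $\operatorname{Alt}(S\cup\{w\})$, contrary to maximality.

So there is no such $\tau$. Since $\operatorname{Alt}(Sh)\le H$ for each $h\in H$, the set $Sh$ is equal to or disjoint from $S$. Thus $S$ is a block, and $S=V$. ∎

## 3. Primitivity

**Lemma 1.** *$G$ is primitive.*

*Proof.* Let $B$ be a block with at least two points. By transitivity we may assume that $B$ contains $o$ and some $v\ne o$. A product of fewer than $R$ generators takes $v$ to a leaf, and that product takes $o$ to a non-leaf. Replacing $B$ by its image, we may assume that $B$ contains a leaf $\ell$ and a non-leaf $u$.

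Let $i$ be the last letter of $\ell$. Each $c_j$ with $j\neq i$ fixes $\ell$, and hence preserves $B$. Since $C\ge3$, we can extend $u$ to a leaf $\ell'$ by appending one or more letters different from $i$. Then $\ell'\in B$, and $c_i$ fixes $\ell'$. So $c_i$ also preserves $B$. Thus $B$ is $G$-invariant, and $B=V$. ∎

## 4. Placing the vertices on a circle

Let $\rho\in\operatorname{Sym}(V)$ subtract $1$ from every letter of a word. Then $\rho^C=1$ and $c_i=\rho^ic_0\rho^{-i}$. Put
$$a=c_0,\qquad x=a\rho .$$
Both $\rho$ and $x$ normalise $G$.

Define $N_0=1$ and $N_r=qN_{r-1}+2$. By induction $N_r=1+C(1+q+\dots+q^{r-1})$, so $N_R=N$. Define permutations $\mu_r$ of $\{0,\dots,N_r-1\}$ recursively:

- $\mu_0$ is the identity on one point.
- $\mu_r$ swaps the endpoints $0$ and $N_r-1$. The points between them form $q$ consecutive intervals of $N_{r-1}$ points, and $\mu_r$ acts on each interval as a translated copy of $\mu_{r-1}$.

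Clearly $\mu_r^2=1$. For $q=2$, drawing swapped points as matching brackets and fixed points as dots, the first four patterns are

```
•      (••)      ((••)(••))      (((••)(••))((••)(••)))
```

**Lemma 2.** *The map $t\mapsto ox^t$ is a bijection $\mathbb Z/N\to V$. Under it, $x$ becomes $t\mapsto t+1$ and $a$ becomes $\mu_R$.*

*Proof.* We show by induction on $r$, for $0\le r\le R$, that if $v\in V$ has length $R-r$ and does not end in $0$, then
$$vx^{N_r}=v\rho\qquad\text{and}\qquad vx^ta=vx^{\mu_r(t)}\quad(0\le t<N_r).\tag{1}$$
For $r=0$ we have $va=v$, which gives both identities.

Let $r\ge1$ and $k=N_{r-1}$. The word $w=va$ is $v$ with $0$ appended. None of $w\rho,\dots,w\rho^q$ ends in $0$, so the induction hypothesis applies to each of them. Starting from $vx=w\rho$, it gives
$$vx^{1+jk}=w\rho^{j+1}\qquad(0\le j\le q).$$
For $j<q$, the hypothesis for $w\rho^{j+1}$ now gives the second identity of (1) on the interval $1+jk\le t\le (j+1)k$. For $j=q$ we get $vx^{N_r-1}=w\rho^C=va$. This gives the second identity at the endpoints $t=0$ and $t=N_r-1$. It also gives $vx^{N_r}=vax=v\rho$, which completes the induction.

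Now take $r=R$ and $v=o$. By (1), $ox^N=o$, and the set $\{ox^t:0\le t<N\}$ is invariant under $x$ and $a$. It is therefore invariant under $\rho$, and hence under every $c_i$. So it is all of $V$, which has exactly $N$ elements. ∎

## 5. The 3-cycle

Assume $R\ge2$, and identify $V$ with $\mathbb Z/N$ by Lemma 2. Put $n=N_{R-1}$ and $m=N_{R-2}$, so that
$$N=qn+2,\qquad n=qm+2,\qquad\text{and either } m=1\text{ or }m\ge4 .$$
Since $x$ normalises $G$, the following element lies in $G$:
$$z=(x^{n}ax^{-n})\;a\;(x^{-n}ax^{n}).$$

**Lemma 3.** *The supports of $z^2$ and $x^{-1}z^2x$ meet in exactly one point. Hence their commutator is a 3-cycle in $G$.*

*Proof.* **Step 1: cancellation.** Let $P_j$ be the transposition $(jn-1,\ jn)$. Let $A_j$ be the copy of $\mu_{R-1}$ on the arc $[jn+1,\ (j+1)n]$ of $\mathbb Z/N$, fixing all other points. Lemma 2 gives the middle line below, and shifting it by $-n$ and by $n$ gives the other two:
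$$
\begin{aligned}
x^{n}ax^{-n}&=P_{-1}\,A_{-1}\,A_0\cdots A_{q-2},\\
a&=P_0\,A_0\cdots A_{q-1},\\
x^{-n}ax^{n}&=A_1\cdots A_{q-1}\,A_q\,P_1 .
\end{aligned}
$$
Within each line the factors are involutions with disjoint supports. In particular $P_0,A_0,\dots,A_{q-1}$ commute. Multiplying the three lines gives
$$z=P_{-1}\,A_{-1}\,P_0\,(A_1\cdots A_{q-2})\,A_q\,P_1 ,$$
where the product in parentheses is empty if $q=2$.

Since $qn\equiv-2\pmod N$, the arcs of $A_{-1}$ and $A_q$ are $[1-n,\ 0]$ and $[-1,\ n-2]$. They meet exactly in $\{-1,0\}$, the support of $P_0$. The remaining factors $P_1,A_1,\dots,A_{q-2},P_{-1}$ are involutions supported on disjoint pieces of the complementary arc $[n-1,\ N-n]$. They disappear on squaring:
$$z^2=y^2,\qquad\text{where } y=A_{-1}P_0A_q .$$

**Step 2: the support of $z^2$.** The pattern $\mu_{R-1}$ swaps its own endpoints, and it swaps the endpoints of each of its $q$ intervals of $m$ points. Therefore
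$$A_{-1}:\ \ 0\leftrightarrow 1-n,\quad -1\leftrightarrow -m;\qquad\qquad A_q:\ \ -1\leftrightarrow n-2,\quad 0\leftrightarrow m-1 .$$
When $m=1$, the second swap in each pair is a fixed point. In either case all three factors of $y$ preserve the set
$$K=\{\,1-n,\ -m,\ -1,\ 0,\ m-1,\ n-2\,\}.$$
Outside $K$, the factor $P_0$ is trivial and $A_{-1}$ and $A_q$ have disjoint supports, so $y^2$ is trivial there. On $K$, multiplying out the swaps shows that $y$ is the cycle
$$
\begin{cases}
(0,\ 1-n,\ n-2,\ -1,\ -m,\ m-1)&\text{if } m\ge4,\\
(0,\ 1-n,\ n-2,\ -1)&\text{if } m=1.
\end{cases}
$$
So the support of $z^2=y^2$ is exactly $K$.

**Step 3: shifting by one.** Going round the circle, the gaps between the listed points of $K$ are
$$n-m-1,\quad m-1,\quad 1,\quad m-1,\quad n-m-1,\quad N-2n+3 .$$
Only the third gap equals $1$, because $n-m-1\ge2$, $m\ne2$ and $N-2n+3\ge5$. Hence $K\cap(K+1)=\{0\}$. The set $K+1$ is the support of $x^{-1}z^2x\in G$, so Fact A applies. ∎

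## 6. Proof of the theorem

If $R=1$, the generators are the transpositions exchanging $o$ with each other vertex, and these generate $\operatorname{Sym}(V)$. If $R\ge2$, then $G$ is primitive by Lemma 1 and contains a 3-cycle by Lemma 3. So $G\ge\operatorname{Alt}(V)$ by Fact B.

Each generator is a product of
$$\frac{N-1}{C}=1+q+\dots+q^{R-1}$$
disjoint transpositions. This number is even exactly when $q$ is odd and $R$ is even, that is, when $C$ and $R$ are both even. In that case $G=\operatorname{Alt}(V)$, and otherwise $G=\operatorname{Sym}(V)$. ∎

**Example.** For $C=3$ and $R=2$ we have $N=10$, $n=4$ and $a=(0,9)(1,4)(5,8)$. Then
$$z=(0,7,2,9)(3,4)(5,6),\qquad z^2=(0,2)(7,9),\qquad x^{-1}z^2x=(1,3)(8,0).$$
The commutator of the last two elements is $(0,8,2)$.

**Remark.** The 3-cycle is a short word in the generators. Conjugation by $\rho$ permutes the $c_i$, so conjugation by $x^{\pm1}$ increases word length by at most $2$. Hence $z$ has length at most $4n+3$, and the 3-cycle of Lemma 3 has length at most $32n+28<16N$.
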